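\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,bm}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\MG{M_{GUT}}
\def\aG{\alpha_{GUT}}

\begin{document}

\title{\Large\textit{Vacuum Stability, Color Octet Scalars and the Proton Lifetime\\ in Adjoint SU(5) Unification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textit{The upper bounds on the proton lifetime in Adjoint SU(5) are reached when the scalar octet $({\bm 8},{\bm 2},1/2)$ is as light as possible. We show that gluon loops drive the self-couplings of a light octet to a Landau pole, for any choice of the scalar potential. We work at one loop, with moderate octet Yukawa couplings, and require a stable vacuum and no pole below the Planck mass. For $\MG$ between $10^{15}$ and $10^{16}$ GeV and $\aG\le 1/22$, the octet must then be heavier than 30 TeV, whatever the other masses are. For a class of spectra containing those studied by Fileviez P\'erez, Iminniyaz and Rodrigo, we obtain $\tau(p\to K^+\bar\nu)\le 4.3\times10^{35}$ years and $\tau(p\to\pi^+\bar\nu)\le 2.3\times10^{34}$ years. These limits are about 20 and 13 times stronger than theirs and do not use collider searches for the octet.}
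\end{abstract}
\maketitle

\section{Introduction}

Grand unification~\cite{GG} can be tested through proton decay only if the unification scale is bounded from above. Adjoint $SU(5)$~\cite{adjoint} is a renormalizable theory of all fermion masses in which such a bound has been found. Fileviez P\'erez, Iminniyaz and Rodrigo~\cite{FIR} obtained $\MG\le7.8\times10^{15}$ GeV and
\beq
\tau(p\to K^+\bar\nu)\le 9.3\times10^{36}\ \text{years},\qquad
\tau(p\to\pi^+\bar\nu)\le3.0\times10^{35}\ \text{years}.
\label{old}
\eeq
These values are reached when the scalar octet $\Phi_1\sim({\bm 8},{\bm 2},1/2)$ has a mass of 200 GeV. The lifetime scales as $M_{\Phi_1}^{-1/2}$, so any lower limit on this mass improves them. The earlier work relevant to such a limit is of three kinds.
\begin{itemize}
\item \textit{Collider limits}: Later studies of renormalizable $SU(5)$ used the LHC constraints $M_{\Phi_1}\ge3.1$ TeV~\cite{FM} and $M_{\Phi_1}>1$ TeV~\cite{FMP}.

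\item \textit{Running of the octet couplings}: The quartic couplings of the octet model of Manohar and Wise~\cite{MW} were evolved to high scales in Refs.~\cite{He,CV,CEM}, and a TeV octet was found to be viable up to the GUT scale~\cite{CV}. These studies omit the gauge terms in the running of the octet self-couplings. See also Ref.~\cite{DFGK} for the unified context.

\item \textit{Other colored scalars}: Heikinheimo et al.~\cite{Heik} showed that gauge loops generate Landau poles for electroweak-singlet color multiplets, and that a larger mass postpones them. For the real octet the pole lies far above the Planck scale.
\end{itemize}

We use the mechanism of Ref.~\cite{Heik}. It is much more effective for $\Phi_1$, which has 32 real components. The difficulty is that the potential has many free couplings, and that the gauge group changes at $\MG$. We derive closed differential inequalities for two averages of the potential, valid for all values of these couplings, and follow them through the unification threshold. The resulting mass limit is an order of magnitude above the collider limits just quoted.

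In Section II we describe the theory and our assumptions. Section III relates $\MG$ to the octet mass, and Section IV gives the lower limit on that mass. The consequences for proton decay and for octet searches follow in Sections V and VI, and Section VII is a summary. The group theory is in Appendix A and the integration of the inequalities in Appendix B.

\section{Adjoint $\bm{SU(5)}$}

We use the notation and the beta function coefficients of Ref.~\cite{FIR}.
\begin{itemize}
\item \underline{Matter}: Besides three families of $\bar{\bm 5}\oplus{\bm{10}}$ there is a fermionic $\bm{24}$, with components $\rho_8$, $\rho_3$, $\rho_{(3,2)}$, $\rho_{(\bar3,2)}$ and $\rho_0$. The masses of $\rho_3$, $\rho_8$ and $\rho_{(3,2)}$ are $|m-3z|$, $|m+2z|$ and $|m-z/2|$, with $z$ complex. For every phase of $z$, therefore,
\beq
2M_{\rho_{(3,2)}}\le M_{\rho_3}+M_{\rho_8}.
\label{triangle}
\eeq

\item \underline{Higgs Sector}: The scalars are ${\bm 5}_H\supset H_1,T$, ${\bm{24}}_H\supset\Sigma_8,\Sigma_3$, and ${\bm{45}}_H$. The last contains $\Phi_1$, a doublet $H_2$, and
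\[
\Phi_2\sim(\bar{\bm 6},{\bm 1},-\tfrac13),\ \ \Phi_3\sim({\bm 3},{\bm 3},-\tfrac13),\ \ \Phi_4\sim(\bar{\bm 3},{\bm 2},-\tfrac76),\ \ \Phi_5\sim({\bm 3},{\bm 1},-\tfrac13),\ \ \Phi_6\sim(\bar{\bm 3},{\bm 1},\tfrac43).
\]
The potential is the most general renormalizable one.

\item \underline{Thresholds}: As in Ref.~\cite{FIR}, we use one-loop running with tree-level matching. All new masses lie between $M_Z$ and the heavy gauge boson mass $\MG$, and their own running is neglected.
\end{itemize}

We add the following assumptions to those of Ref.~\cite{FIR}.
\begin{itemize}
\item[(A)] \underline{Stability}: The potential along $\Phi_1$, including the gauge boson loop, nowhere falls below its value at $\Phi_1=0$.

\item[(B)] \underline{Perturbativity}: The quartic couplings have no Landau pole below $\Lambda=1.22\times10^{19}$ GeV. We also give results for $\Lambda=2.4\times10^{18}$ GeV. A cutoff far above $\MG$ is in any case needed in order to neglect higher-dimensional operators.

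\item[(C)] \underline{Yukawa Couplings}: Let $m_F$ be the Dirac mass matrix induced by a background with $\Phi_1^\dagger\Phi_1=1$, and let $\gamma={\rm tr}\,m_F^\dagger m_F$. We take $\gamma\le g_3^2/3$, with $g_3$ replaced by the $SU(5)$ coupling $g_5$ above $\MG$. For one coupling $y\,\bar q\,T^Ad\,\Phi_1^A$ one has $\gamma=|y|^2/2$, so this allows $|y|\le0.8\,g_3$. Above the $\rho$ masses, the seesaw couplings of ${\bm{45}}_H$ are included in $\gamma$.

\item[(D)] \underline{Unified Coupling}: $\aG^{-1}\ge22$. This is automatic for the spectra of Ref.~\cite{FIR} if $\MG\ge10^{15}$ GeV and the colored $\rho$ fermions are above $10^7$ GeV, the nucleosynthesis scale quoted there for $\rho_8$.
\end{itemize}

\section{Unification of Gauge Interactions}

We take $\alpha^{-1}=127.955$, $\sin^2\theta_W=0.23122$ and $\alpha_3=0.1181$ at $M_Z$, as in Ref.~\cite{FMP}. Then $\alpha_{1,2,3}^{-1}=59.0216,\ 29.5858,\ 8.4674$. Define
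\[
L=\ln\frac{\MG}{M_Z},\qquad t_I=\ln\frac{\MG}{M_I},\qquad
\kappa=\frac{7t_{\Phi_2}+5t_{\Sigma_8}+t_{\Phi_5}+t_T}{10}.
\]
The unification conditions for $2\pi(\alpha_1^{-1}-\alpha_3^{-1})$ and $2\pi(\alpha_1^{-1}-\alpha_2^{-1})$ are
\begin{align}
317.641={}&\frac{111L-12t_{\Phi_1}-3t_{\Phi_3}+13t_{\Phi_4}+9t_{\Phi_6}+t_{H_2}}{10}-\kappa+2\ln\frac{M_{\rho_8}}{M_{\rho_{(3,2)}}},
\label{u13}\\
184.950={}&\frac{109L-8t_{\Phi_1}-27t_{\Phi_3}-5t_{\Sigma_3}-t_{H_2}}{15}\nonumber\\
&+\frac{2t_{\Phi_2}+17t_{\Phi_4}+16t_{\Phi_6}+t_{\Phi_5}+t_T}{15}+\frac43\ln\frac{M_{\rho_3}}{M_{\rho_{(3,2)}}}.
\label{u12}
\end{align}
Following Ref.~\cite{FIR}, we impose $M_{\Phi_3}\ge10^{12}$ GeV, that is, $t_{\Phi_3}\le L-23.118$. Suppose that $M_{\Phi_1}\ge M_Ze^{\ell}$. By Eq.~(\ref{triangle}), at least one of two cases holds.

\textit{Case I}: $M_{\rho_8}\ge\frac95M_{\rho_{(3,2)}}$. Dropping the positive thresholds in Eq.~(\ref{u13}) gives $L\le32.243-\ell/8+\kappa/9.6$.

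\textit{Case II}: $M_{\rho_3}\ge\frac15M_{\rho_{(3,2)}}$. Using $t_{\Sigma_3},t_{H_2}\le L$ in Eq.~(\ref{u12}) gives $L\le32.093-2\ell/17$.

The first bound is the larger one for $\ell\le20$. Hence, if $M_{\Phi_1}\ge M_*$ for some $M_*$ between $M_Z$ and $10^{10}$ GeV,
\beq
\MG\le9.18\times10^{15}\ \text{GeV}\ \left(\frac{M_Z}{M_*}\right)^{1/8}e^{\kappa/9.6}.
\label{MG}
\eeq
The spectra of Ref.~\cite{FIR} have $\kappa=0$. Equation~(\ref{MG}) also covers an arbitrary phase in the $\rho$ masses and arbitrary masses of $H_2$, $\Phi_4$ and $\Phi_6$. Lighter $\Phi_2$, $\Sigma_8$, $\Phi_5$ or $T$ can raise the unification scale, and larger scales are known in such theories~\cite{adjoint,DF}.

\section{Stability and Perturbativity Constraints}

\subsection{The quartic potential}

Let $V(n)$ be the quartic potential evaluated on a unit vector $n$ in $\Phi_1$. The general one-loop equation~\cite{RGE} is
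\beq
\dot V\equiv16\pi^2\frac{dV}{d\ln\mu}=Q+4(\gamma-3{\cal C})V+\frac32\,{\rm tr}\,m_V^4-2\,{\rm tr}(m_F^\dagger m_F)^2 .
\label{rge}
\eeq
Here $Q=\frac12{\rm tr}(V'')^2$, where $V''$ is the Hessian of the full quartic potential with respect to all real scalars. The gauge mass matrix is $(m_V^2)_{AB}=n^\dagger\{T^A,T^B\}n$, with the couplings included in the generators. The Casimir ${\cal C}$ equals $3g_3^2+\frac34g_2^2+\frac14g'^2$ below $\MG$ and $\frac{32}5g_5^2$ above it. The last term in Eq.~(\ref{rge}) is at least $-2\gamma^2$.

Since $Q$ is a sum of squares, it can only decrease if we keep the block of $V''$ belonging to one multiplet. This removes all portal couplings. Let the multiplet have complex dimension $N$. Below $\MG$ it is $\Phi_1$, with $N=16$, and above $\MG$ it is ${\bm{45}}_H$, with $N=45$. In both cases gauge invariance gives $V(n)=\langle nn|K|nn\rangle$, with $K$ an invariant Hermitian operator on symmetric two-particle states.

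Write $K=\lambda+h$ with $h$ traceless. Then $\lambda$ is the average of $V$ over the unit sphere. Put $H(n)=V(n)-\lambda$. The holomorphic and mixed second derivatives give
\[
Q\ge4\langle nn|K^2|nn\rangle+16\,{\rm tr}\,K_n^2,\qquad K_n=\tfrac12\lambda(1+nn^\dagger)+h_n ,
\]
where the subscript $n$ denotes the expectation value in one of the two particles. Schur's lemma gives ${\rm tr}\,h_n=0$. Also $n^\dagger h_nn=H$, so ${\rm tr}\,h_n^2\ge H^2$. Therefore
\beq
Q\ge4(N+4)\lambda^2+24\lambda H+16H^2+4\langle nn|h^2|nn\rangle .
\label{Q}
\eeq
Related trace inequalities have been used to bound scalar fixed points~\cite{RS}.

To connect the two regimes we follow a second average. Represent $\Phi_1$ by two traceless $3\times3$ matrices, and let $E_{ab}$ be the matrix units. With $\omega=e^{2\pi i/3}$, define
\begin{align}
n_1&=\tfrac1{\sqrt6}\left(E_{23}+\sqrt2E_{31},\ -E_{13}+\sqrt2E_{32}\right),\nonumber\\
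n_2&=\tfrac1{\sqrt6}\left({\rm diag}(1,\omega,\omega^2),\ {\rm diag}(1,\omega^2,\omega)\right),\qquad
v=\tfrac23V(n_1)+\tfrac13V(n_2).
\label{v}
\end{align}
These directions are chosen because $v$ closely approximates the average of $V$ over the whole ${\bm{45}}_H$.

\subsection{Running below the GUT scale}

The two averages of $\frac32{\rm tr}\,m_V^4$, computed in Appendix A, are
\begin{align}
C_\lambda&=\tfrac{297}{34}g_3^4+\tfrac{27}{17}g_3^2g_2^2+\tfrac9{17}g_3^2g'^2+\tfrac98g_2^4+\tfrac9{68}g_2^2g'^2+\tfrac38g'^4,\nonumber\\
C_v&=\tfrac{33}4g_3^4+\tfrac32g_3^2g_2^2+\tfrac16g_3^2g'^2+\tfrac98g_2^4+\tfrac38g'^4 .
\label{sources}
\end{align}
Averaging Eqs.~(\ref{rge}) and (\ref{Q}) gives
\begin{align*}
\dot\lambda&\ge80\lambda^2+4(\gamma-3{\cal C})\lambda+C_\lambda-2\gamma^2,\\
\dot v&\ge56\lambda^2+24\lambda v+4(\gamma-3{\cal C})v+C_v-2\gamma^2 .
\end{align*}
Set $w=\min(\lambda,1.08\,v)$, and suppose that $w\ge0$. Appendix B shows that $1.08\,C_v\ge C_\lambda$. Whichever entry gives the minimum, its quadratic terms are at least $80w^2$. Its Yukawa terms are at least $4\gamma w-2.16\gamma^2$, which is concave in $\gamma$. Using (C),
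\beq
\dot w\ge80w^2-12\,{\cal C}w+C_\lambda-\tfrac43g_3^2\,(0.18\,g_3^2-w)_+ ,
\label{low}
\eeq
where $(y)_+=\max(y,0)$. The right-hand side is positive at $w=0$, so $w\ge0$ is preserved as $\mu$ increases.

Thresholds do not spoil this bound. Integrating out heavy scalars with mass matrix ${\cal M}^2$ and sources $J$ quadratic in $\Phi_1$ subtracts $\frac12J^T{\cal M}^{-2}J\ge0$ from $V$. Thus $V(n)$ can only jump upward when a threshold is crossed from below. This includes the threshold at $\MG$.

\subsection{Running above the GUT scale}

The symmetric square of the ${\bm{45}}$ contains six different irreducible representations $R$, and $h$ is a constant $h_R$ on each. Let $p_R=\dim R/1035$, and let $q_R$ be the weight of $R$ in the average (\ref{v}). Appendix A gives
\beq
\begin{array}{c|cccccc}
R&\bm{15}&\bm{35}&\bm{40}&\bm{175}&\bm{210}&\bm{560}\\\hline
3240\,q_R&36&130&128&470&657&1819
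\end{array}
\label{q}
\eeq
so that $\sigma=\sum_Rp_R^2/q_R=1.006755$.

Let $\delta=v-\lambda=\sum_Rq_Rh_R$, where $\lambda$ is now the average over ${\bm{45}}_H$. Since $\sum_Rp_Rh_R=0$, we may write $\delta=\sum_R(q_R-p_R/\sigma)h_R$. The Cauchy--Schwarz inequality then gives
\[
\delta^2\le(1-1/\sigma)\sum_Rq_Rh_R^2,\qquad\text{so}\qquad 4\sum_Rq_Rh_R^2\ge596\,\delta^2 .
\]
The average of Eq.~(\ref{Q}) is therefore at least
\[
196\lambda^2+24\lambda\delta+612\delta^2=196v^2-368v\delta+784\delta^2\ge152v^2 .
\]
The gauge source is $14.568\,g_5^4$. The Yukawa terms $2\gamma(2v-\gamma)$ are nonnegative when $v\ge g_5^2/6$. In that range,
\beq
\dot v\ge152v^2-76.8\,g_5^2v+14.56\,g_5^4 .
\label{high}
\eeq
The gauge beta function coefficient above $\MG$ is $b_5=-\frac{55}3+4+\frac{10}3+5=-6$.

\subsection{The stability condition}

At $\mu=M_{\Phi_1}$ a slightly negative quartic coupling is compatible with stability, because of the mass term. We therefore find a scale at which (A) does imply $V\ge0$. For $\Phi_1=fn$, the potential~\cite{CW} is
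\beq
U=M_{\Phi_1}^2f^2+V(n)f^4+\frac{3f^4}{64\pi^2}\sum_{j=1}^{12}m_j^4\left(\ln\frac{m_j^2f^2}{\mu^2}-\frac56\right),
\eeq
where $m_j^2$ are the eigenvalues of $m_V^2$. Let $m_1^2$ be the largest. Since $\sum_jm_j^2=2{\cal C}$,
\[
\sum_jm_j^4\ge m_1^4+\frac{(2{\cal C}-m_1^2)^2}{11}\ge\frac{4{\cal C}m_1^2}{1+\sqrt{12}} .
\]
Choose $f^2=e^{-1/6}\mu^2/m_1^2$. Every bracket in $U$ is then at most $-1$, and $U\ge0$ requires
\[
V(n)\ge m_1^2\left[\frac{3\,{\cal C}}{16\pi^2(1+\sqrt{12})}-e^{1/6}\frac{M_{\Phi_1}^2}{\mu^2}\right].
\]
It follows that
\beq
V(n)\ge0\ \text{ for every }n\quad\text{if}\quad\mu^2\ge278\,M_{\Phi_1}^2/{\cal C}.
\label{stab}
\eeq

\subsection{The lower bound on the octet mass}

Suppose that
\beq
M_{\Phi_1}\le M_*,\qquad10^{15}\ \text{GeV}\le\MG\le\mu_1,\qquad\aG^{-1}\ge a ,
\label{suppose}
\eeq
with $M_*$, $\mu_1$ and $a$ taken from one row of Table~\ref{tab}. We show that a Landau pole occurs below $\Lambda$.

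Denote by bars the gauge couplings of the Standard Model with only an octet of mass $M_*$ added. For $\mu\ge M_*$,
\[
\bar\alpha_3^{-1}(\mu)=8.4674+\frac7{2\pi}\ln\frac{M_*}{M_Z}+\frac5{2\pi}\ln\frac\mu{M_*}.
\]
Extra matter increases every gauge coupling, so the true couplings below $\MG$ are at least the barred ones. At $\mu_0=11M_*$ this gives ${\cal C}>2.4$, and Eq.~(\ref{stab}) gives $w(\mu_0)\ge0$.

Define $x=w/\bar g_3^2$ and $s=\frac1{10}\ln[\bar\alpha_3(\mu_0)/\bar\alpha_3(\mu)]$. In Appendix B we minimize Eq.~(\ref{low}) over all gauge couplings above the barred ones. The result is $dx/ds\ge P(x)$, with an explicit positive function $P$. We also show that this inequality continues to hold from $\MG$ to $\mu_1$, with $w=1.08\,v$ there. Hence
\beq
G\big(x(\mu_1)\big)\ge s(\mu_1),\qquad G(x)=\int_0^x\frac{dy}{P(y)} .
\label{G}
\eeq

Above $\mu_1$, let $\hat g$ be the $SU(5)$ coupling with $4\pi/\hat g^2(\mu_1)=a$, so that $g_5\le\hat g$. Put $y=v/\hat g^2$. For $y\ge0.4$ the right-hand side of Eq.~(\ref{high}) decreases with $g_5^2$ on $[0,\hat g^2]$. Therefore
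\[
\frac{dy}{dS}\ge152y^2-64.8y+14.56,\qquad S=\frac1{12}\ln\left(1+\frac3{\pi a}\ln\frac\mu{\mu_1}\right).
\]
The corresponding equation is solved by a tangent. Its pole lies below $\Lambda$ if
\beq
y(\mu_1)>X\equiv0.21316+0.22440\,\cot\big(34.108\,S(\Lambda)\big).
\eeq
In every row $X>0.4$, and $y$ increases, so the conditions used above remain valid. In terms of $x$, a pole is unavoidable when
\[
x(\mu_1)>x_1\equiv1.08\,X\,\bar\alpha_3^{-1}(\mu_1)/a .
\]
By Eq.~(\ref{G}) this happens if $s(\mu_1)>G(x_1)$, which holds in every row of Table~\ref{tab}. Thus Eq.~(\ref{suppose}) contradicts (B).

\begin{table}[ht]
\caption{\label{tab}Parameters for which $s(\mu_1)>G(x_1)$. Masses are in GeV. All entries follow from the closed formulas in this section and Eq.~(\ref{Gclosed}).}
\begin{ruledtabular}
\begin{tabular}{cccc|cccccc}
$M_*$&$\mu_1$&$a$&$\Lambda$&$\bar\alpha_3^{-1}(\mu_0)$&$\bar\alpha_3^{-1}(\mu_1)$&$X$&$x_1$&$G(x_1)$&$s(\mu_1)$\\\hline
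$3\times10^4$&$10^{16}$&22&$1.22\times10^{19}$&16.83&36.04&0.4473&0.7913&0.0756&0.0761\\
$6\times10^4$&$4.5\times10^{15}$&30&$1.22\times10^{19}$&17.61&35.62&0.5158&0.6615&0.0700&0.0705\\
$10^4$&$10^{17}$&22&$1.22\times10^{19}$&15.61&37.52&0.5889&1.0848&0.0844&0.0877\\
$10^4$&$10^{16}$&22&$2.4\times10^{18}$&15.61&35.69&0.5366&0.9401&0.0806&0.0827
\end{tabular}
\end{ruledtabular}
\end{table}

In summary, for any scalar potential and any masses of the other fields, (A)--(D) imply
\beq
M_{\Phi_1}>3\times10^4\ \text{GeV}\qquad\text{for}\qquad10^{15}\ \text{GeV}\le\MG\le10^{16}\ \text{GeV}.
\label{octet}
\eeq
The limit becomes $6\times10^4$ GeV if $\MG\le4.5\times10^{15}$ GeV and $\aG^{-1}\ge30$. A limit of $10^4$ GeV holds up to $\MG=10^{17}$ GeV.

\section{Upper Bounds on the Partial Proton Decay Lifetimes}

As in Ref.~\cite{FIR}, we take $\kappa=0$, $M_{\Phi_3}\ge10^{12}$ GeV and a symmetric up-quark Yukawa matrix, and we keep only gauge boson exchange. We may assume $\MG\ge10^{15}$ GeV, since a lower scale gives shorter lifetimes.

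Equation~(\ref{MG}) with $M_*=M_Z$ gives $\MG<10^{16}$ GeV. So Eq.~(\ref{octet}) applies, and Eq.~(\ref{MG}) improves to $\MG<4.45\times10^{15}$ GeV. If $\aG^{-1}\ge30$, the second row of Table~\ref{tab} now applies as well. Thus
\beq
\MG<\begin{cases}4.08\times10^{15}\ \text{GeV},&\aG^{-1}\ge30,\\ 4.45\times10^{15}\ \text{GeV},&22\le\aG^{-1}<30.\end{cases}
\label{MGnew}
\eeq

Summed over neutrino flavors, the widths contain no unknown mixing angles~\cite{F04,FMP}:
\begin{align}
\Gamma(p\to\pi^+\bar\nu)&=\frac{\pi m_p}2\frac{\aG^2}{\MG^4}\left(1-\frac{m_\pi^2}{m_p^2}\right)^2A_L^2A_S^2\,|V_{ud}|^2W_\pi^2,\\
\Gamma(p\to K^+\bar\nu)&=\frac{\pi m_p}2\frac{\aG^2}{\MG^4}\left(1-\frac{m_K^2}{m_p^2}\right)^2A_L^2A_S^2\left(|V_{ud}|^2W_1^2+|V_{us}|^2W_2^2\right).
\end{align}
We use $A_L=1.25$, $|V_{ud}|=0.974$ and $|V_{us}|=0.225$. The lattice form factors~\cite{Aoki} have magnitudes $W_\pi=0.186$, $W_1=0.049$ and $W_2=0.134$ GeV$^2$. They belong to the operators $(du)_Rd_L$, $(us)_Rd_L$ and $(ud)_Rs_L$, respectively.

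The short-distance factor is~\cite{AW}
\[
\ln A_S=\frac1{4\pi}\int_{M_Z}^{\MG}\left(4\alpha_3+\tfrac92\alpha_2+\tfrac{11}{10}\alpha_1\right)d\ln\mu .
\]
Standard Model running therefore gives a lower bound on $A_S$ for every spectrum. It also gives $\aG\ge\alpha_1^{SM}(\MG)$. The resulting lifetime bound increases with $\MG$. At $4.08\times10^{15}$ GeV we have $A_S\ge2.29$ and $\aG^{-1}\le38.52$.

The second case of Eq.~(\ref{MGnew}) gives a shorter lifetime than the first, because $(4.45/4.08)^4(30/38.52)^2<1$. We conclude that
\beq
\boxed{\tau(p\to K^+\bar\nu)\le4.3\times10^{35}\ \text{years},\qquad\tau(p\to\pi^+\bar\nu)\le2.3\times10^{34}\ \text{years}.}
\label{new}
\eeq

Most of the gain over Eq.~(\ref{old}) comes from the lower unification scale, since $(7.8/4.08)^4\simeq13$. In the pion channel, the changes in $A_S$, $\aG$ and the form factor nearly cancel. If the collider limits of 1 TeV or 3.1 TeV are used in place of Section IV, with the same inputs, the bounds are about 8 or 4 times weaker than Eq.~(\ref{new}). If $\Lambda$ is lowered to $2.4\times10^{18}$ GeV, Eq.~(\ref{new}) weakens by at most a factor of 2.5.

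When quark--lepton mixing is neglected, isospin gives
\[
\frac{\Gamma(p\to e^+\pi^0)}{\Gamma(p\to\pi^+\bar\nu)}\ge\frac{1+(1+|V_{ud}|^2)^2}{2|V_{ud}|^2}\simeq2.5,
\qquad\text{so}\qquad\tau(p\to e^+\pi^0)\lesssim9\times10^{33}\ \text{years}.
\]
The corresponding value in Ref.~\cite{FIR} is $1.2\times10^{35}$ years. Ours is below the Super-Kamiokande limit of $2.4\times10^{34}$ years~\cite{SK}. At this order, these spectra therefore require mixing that suppresses the positron channel.

Equation~(\ref{new}), like Eq.~(\ref{old}), is a one-loop result for central inputs. The form factors have errors of 10--15\%, and the later value $W_\pi=0.159$ GeV$^2$~\cite{Yoo} would raise the pion bound by a factor of 1.4. Two-loop running and finite threshold corrections are not included. They can matter: a 30\% increase in $\MG$ would remove the conflict in the positron channel.

\section{Light Exotic Fields: Color Octet Scalars}

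For its spectra, Ref.~\cite{FIR} found that $\MG>3\times10^{15}$ GeV requires $M_{\Phi_1}<4.4\times10^5$ GeV. Together with Eq.~(\ref{octet}), this leaves the window
\beq
3\times10^4\ \text{GeV}<M_{\Phi_1}<4.4\times10^5\ \text{GeV}.
\eeq
The lower edge exceeds the total collision energy of the LHC, and it does not depend on the production or decay modes of the octet.

An octet found at the LHC would show that one of (A)--(D) fails, or that $\MG$ lies outside the range covered in Table~\ref{tab}. Our argument does not exclude large octet Yukawa couplings, a long-lived false vacuum, or new dynamics well below the Planck scale.

\section{Summary and Outlook}

We have studied the scalar self-couplings of Adjoint $SU(5)$ from the octet mass to the Planck scale. At one loop and under assumptions (A)--(D), we have found the following.
\begin{itemize}
\item Two averages of the quartic potential obey closed inequalities for all scalar couplings, below and above $\MG$.

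\item The octet is heavier than 30 TeV for $10^{15}\ \text{GeV}\le\MG\le10^{16}$ GeV, for any masses of the other fields.

\item For $\kappa=0$ and $M_{\Phi_3}\ge10^{12}$ GeV, the unification scale is below $4.5\times10^{15}$ GeV. With a symmetric up-quark Yukawa matrix, $\tau(p\to K^+\bar\nu)\le4.3\times10^{35}$ years and $\tau(p\to\pi^+\bar\nu)\le2.3\times10^{34}$ years.
\end{itemize}
The lifetime limits, like those they improve, do not apply when $\kappa>0$. Equation~(\ref{MG}) shows how the bound on $\MG$ changes in that case. A two-loop analysis is the natural next step.

\appendix
\section{Group Theory of the Quartic Interactions}

\textit{Standard Model channels.} Let $\pi_r$ be the weight of $n\otimes n$ in the channel $r$ of Table~\ref{weights}. Write $n=(\Phi^1,\Phi^2)$, and decompose
\[
Z^{\alpha\beta}=\Phi^\alpha\Phi^\beta=Z_s^{\alpha\beta}+Z_a^{\alpha\beta}+\tfrac13S^{\alpha\beta}.
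\]
Here $Z_s$ is traceless in color and symmetric in $\alpha\beta$, $Z_a$ is antisymmetric, and $S^{\alpha\beta}={\rm tr}\,Z^{\alpha\beta}$. Put $A=\sum_\alpha\Phi^{\alpha\dagger}\Phi^\alpha$ and $B=\sum_\alpha\Phi^\alpha\Phi^{\alpha\dagger}$. The norms of the $SU(3)$ tensors $\delta$, $d$ and $f$ give
\[
|S|^2=8\pi_1,\qquad|Z_s|^2=\tfrac56\pi_{8s},\qquad|Z_a|^2=\tfrac32\pi_{8a}.
\]
Exchanging the weak indices, and then the upper or lower color indices, gives
\[
\pi_{8a}+\pi_{10}+\pi_{\overline{10}}=\det\big({\rm tr}\,\Phi^\alpha\Phi^{\beta\dagger}\big),\qquad
2(\pi_{10}-\pi_{\overline{10}})={\rm tr}B^2-{\rm tr}A^2 .
\]
For both $n_1$ and $n_2$, the determinant is $1/4$ and $|Z|^2={\rm tr}A^2=1/3$. For $n_1$ we have $S=0$, $|Z_a|^2=1/6$ and ${\rm tr}B^2=1/2$. For $n_2$ we have $|S|^2=1/2$, $Z_a=0$ and $B=A$. This determines Table~\ref{weights}.

\begin{table}[ht]
\caption{\label{weights}Two-particle channels of $\Phi_1$ and their weights. The operator $\tau_i=\sum T_i\otimes T_i$ is defined without couplings, and $\tau_Y=1/4$ in every channel.}
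\begin{ruledtabular}
\begin{tabular}{lcccccc}
$r$&$({\bm1},{\bm3})$&$({\bm8}_s,{\bm3})$&$({\bm{27}},{\bm3})$&$({\bm8}_a,{\bm1})$&$({\bm{10}},{\bm1})$&$(\overline{\bm{10}},{\bm1})$\\\hline
$\tau_3$&$-3$&$-3/2$&1&$-3/2$&0&0\\
$\tau_2$&1/4&1/4&1/4&$-3/4$&$-3/4$&$-3/4$\\
sphere&3/136&24/136&81/136&8/136&10/136&10/136\\
$n_1$&0&1/5&11/20&1/9&1/9&1/36\\
$n_2$&1/16&1/5&39/80&0&1/8&1/8\\
Eq.~(\ref{v})&1/48&1/5&127/240&2/27&25/216&13/216
\end{tabular}
\end{ruledtabular}
\end{table}

For a simple group with adjoint Casimir $C_G$, one has $\sum\{T^A,T^B\}\otimes\{T^A,T^B\}=4\tau^2+C_G\tau$. Hence
\beq
\tfrac32{\rm tr}\,m_V^4=\Big\langle6\Big(\sum_ig_i^2\tau_i\Big)^2+\tfrac32\sum_iC_{G_i}g_i^4\tau_i\Big\rangle ,
\label{source}
\eeq
and Table~\ref{weights} gives Eq.~(\ref{sources}).

\textit{Unified channels.} Write ${\bm{45}}_H$ as a traceless tensor $\phi^{ij}_k=-\phi^{ji}_k$ with squared norm $\frac12\sum|\phi^{ij}_k|^2$. The octet is $\phi^{a\alpha}_c=(\Phi^\alpha)^a_c$. We do not distinguish $SU(5)$ representations from their conjugates.

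The contraction $Y^{ij,l}_m=\phi^{ij}_k\phi^{kl}_m$, normalized in the same way, lies in $\bm{15}\oplus\bm{40}\oplus\bm{175}$. On the octet its components are those of $Z$. Its trace part is $(\delta^i_mS^{jl}-\delta^j_mS^{il})/4$, and its totally antisymmetric part is the $\bm{40}$. Thus
\[
|Y_{15}|^2=\tfrac14|S|^2,\qquad|Y_{40}|^2=\tfrac23|Z_a|^2,\qquad|Y_{175}|^2=|Z|^2-|Y_{15}|^2-|Y_{40}|^2 .
\]
By Schur's lemma, $|Y_R|^2=\xi_Rq_R$ with constants $\xi_R$.

The component $S^{55}$ is the trace of the square of the traceless $4\times4$ matrix $\phi^{i5}_k$. This quadratic form has squared norm 15, so $q_{15}=|S|^2/15$.

For traceless $Y$ we have $Y^{jl,i}+Y^{li,j}=c\,Y^{ij,l}$, with $c=2$ on the $\bm{40}$ and $c=-1$ on the $\bm{175}$. The adjoint of the contraction maps $Y$ to
\begin{align*}
T^{ij;kl}_{n;m}={}&\big[Y^{ij,l}_m\delta^k_n-\tfrac14\delta^k_mY^{ij,l}_n-(k\leftrightarrow l)\big]\\
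&-\tfrac14\big[\delta^i_n\big(Y^{kj,l}_m-Y^{lj,k}_m\big)-(i\leftrightarrow j)\big].
\end{align*}
Contracting back gives $(13-c)Y/4$. Contracting with the two factors exchanged gives $cY/2$. The average is $\xi=(13+c)/8$, so $\xi_{40}=15/8$ and $\xi_{175}=3/2$.

The only multiplet of unit hypercharge in the $\bm{35}$ is $(\overline{\bm{10}},{\bm1})$. Antisymmetrizing the four upper indices shows that this channel has weight $2/3$ in the $\bm{35}$. Altogether,
\[
q_{15}=\tfrac8{15}\pi_1,\quad q_{35}=\tfrac23\pi_{\overline{10}},\quad q_{40}=\tfrac8{15}\pi_{8a},\quad
q_{175}=\tfrac49\pi_1+\tfrac59\pi_{8s}+\tfrac13\pi_{8a}.
\]

In the order of Eq.~(\ref{q}), the quadratic Casimirs give
\[
\tau_R=-\tfrac{18}5,\ -\tfrac85,\ -\tfrac{31}{10},\ -\tfrac85,\ -\tfrac35,\ \tfrac75 .
\]
The broken generators have zero expectation value on the octet. So $\sum_Rq_R\tau_R=\langle\tau_3+\tau_2\rangle+\frac3{20}$. With $\sum_Rq_R=1$ this fixes $q_{210}$ and $q_{560}$, and gives Eq.~(\ref{q}). Equation~(\ref{source}) then yields $\sum_Rq_R(6\tau_R^2+\frac{15}2\tau_R)=14.568$.

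As a check, consider $n_2$ alone, with $g_5=1$. The six complex heavy gauge bosons have squared masses $7/12$ and $1/4$, three of each, and contribute $3.625$ to $\frac32{\rm tr}\,m_V^4$. The Standard Model bosons contribute $10.26$. The total, $13.885$, agrees with the value obtained from the weights $q_R(n_2)$.

\section{Running of the Couplings}

\textit{The two sources.} With the field content of the theory, $b_1>b_2$ and $b_1>b_3$ at every scale below $\MG$. Unification therefore gives $g_1\le g_2,g_3$, where $g_1^2=\frac53g'^2$. With $r=g_2^2/g_3^2$ and $u=g_1^2/g_3^2$,
\[
\frac{1.08\,C_v-C_\lambda}{g_3^4}=0.1747+0.0318r-0.2096u+0.09r^2-0.0794ru+0.0108u^2 .
\]
This increases with $r$ for $r\ge u$. At $r=u\le1$ it is at least $0.018$.

\textit{The function $P$.} For $10^4\ \text{GeV}\le M_*\le6\times10^4$ GeV and $\mu\ge\mu_0$, the barred couplings satisfy $\bar g_2^2\ge0.47\,\bar g_3^2$ and $\bar g'^2\ge0.17\,\bar g_3^2$. Write
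\[
(g_3^2,g_2^2,g'^2)=\bar g_3^2\,(1+\Delta_3,\ 0.47+\Delta_2,\ 0.17+\Delta_1),\qquad\Delta_i\ge0 .
\]
Divide Eq.~(\ref{low}) by $\bar g_3^4$, and add the term $10x$ that comes from the running of $\bar g_3$. Drop the products $\Delta_i\Delta_j$ with $i\ne j$, whose coefficients are positive. Apart from the Yukawa term, what remains is at least
\begin{align*}
80x^2-30.74x+9.84&+(18.307-36x)\Delta_3+\tfrac{297}{34}\Delta_3^2\\
&+(2.668-9x)\Delta_2+\tfrac98\Delta_2^2+(0.719-3x)\Delta_1+\tfrac38\Delta_1^2 .
\end{align*}
Wherever the Yukawa term is nonzero, the total increases with $\Delta_3$. So that term need only be included at $\Delta_3=0$. Minimizing over each $\Delta_i\ge0$ gives $dx/ds\ge P(x)$, with
\begin{align}
P(x)={}&80x^2-30.74x+9.84-\tfrac43(0.18-x)_+\nonumber\\
&-6(x-0.239)_+^2-18(x-0.296)_+^2-37.1(x-0.508)_+^2 .
\end{align}
This function is positive for $x\ge0$. On each of the first four intervals, the integral of $1/P$ is an arctangent. The values are
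\[
G(0.18)=0.02326,\quad G(0.239)=0.03177,\quad G(0.296)=0.03952,\quad G(0.508)=0.06076 .
\]
For $x\ge0.508$ we have $P=18.9x^2+20.478x-1.654$, and
\beq
G(x)=0.11859-0.04286\,\ln\frac{x+1.1590}{x-0.0755}.
\label{Gclosed}
\eeq

\textit{From $\MG$ to $\mu_1$.} In every row of Table~\ref{tab}, $s(10^{15}\ \text{GeV})>0.067$, while $G(0.4)<0.052$. So $x>0.4$ at $\MG$.

Above $\MG$ we set $w=1.08\,v$, which cannot lower $w$. As long as $x\ge0.4$ and $\mu\le\mu_1$, we have $v>0.12>g_5^2/6$ by (D), and Eq.~(\ref{high}) applies. Its minimum over $g_5$ gives $\dot v\ge50.7v^2$, and hence $\dot w\ge46w^2$. Therefore $dx/ds\ge46x^2+10x$, and $x$ keeps increasing.

Finally, $46x^2+10x\ge P(x)$ for $x\ge0.4$. On $[0.4,0.508]$ the difference is $-10x^2+27.216x-7.920$, which is positive. Above $0.508$ it is $27.1x^2-10.478x+1.654$, which has no real root. This establishes Eq.~(\ref{G}).

\end{document}
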